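\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[A hexagon with a shamrock missing]{Lozenge tilings of a hexagon with a shamrock missing: a hidden symmetry and the classification of product formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Rohatgi proved a product formula for the number of lozenge tilings of a symmetric hexagon with a symmetric shamrock removed along its axis, and asked which other positions of a shamrock give such formulas. We answer this question for all families of hexagons and positions with at least three parameters. A hexagon with an arbitrary shamrock hole is encoded by a $3\times3$ semi-magic square, and we show that the normalized tiling number is invariant under all $72$ symmetries of the square. We give a product formula whenever the square has a zero entry, or has two rows or two columns whose difference has squared length at most $6$. Conversely, we prove that no other family with three or more parameters has a product formula. The number three is best possible.
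\end{abstract}

\keywords{Lozenge tilings, plane partitions, product formulas, Regge symmetry}
\subjclass[2020]{05A15, 05B45}
\maketitle

\section{Introduction}

MacMahon's formula for boxed plane partitions counts the lozenge tilings of a centrally symmetric hexagon on the triangular lattice. Many of its extensions concern hexagons with a hole. A triangular hole gives a product formula when it lies on the boundary \cite{CLP}, at the center or half a unit from it \cite{CEKZ}, or on the axis of a symmetric hexagon \cite{PP1}. A \emph{shamrock} consists of a triangle, the \emph{core}, and three triangles of the opposite orientation, the \emph{lobes}, attached at its vertices. Ciucu and Krattenthaler \cite{CK} treated a central shamrock, and Lai \cite{Lai} a shamrock on the boundary. Lai and Rohatgi \cite{LR}, and also Ciucu \cite{Axial}, treated a symmetric shamrock on the axis of a symmetric hexagon.

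Lai and Rohatgi asked whether there are other good positions, and suggested that a general hexagon has only the center and the boundary. More is now known. Ciucu, Lai and Rohatgi \cite{CLR} reduced a shamrock in any position to a triangular hole (see also \cite{Byun3}). Ciucu and Fischer \cite[Theorems 7 and 8]{CF} found a further good position in a general hexagon. Byun, Ciucu and Lee \cite{BCL} moved the symmetric shamrock half a unit off the axis. For a triangular hole in arbitrary position, Rosengren \cite{Ros} obtained a determinant whose size grows with the distance to the center; see also \cite{LaiOff} for holes near the center. To our knowledge, no result says when such a list of positions is complete.

In this paper we complete the list and prove that it is complete. We attach to the hexagon and the position of the hole a $3\times 3$ semi-magic square. Up to an explicit factor, the tiling number is unchanged by permuting the rows, permuting the columns, or transposing (Theorem \ref{sym}). These are the symmetries that Regge \cite{Regge} found for Wigner's $3j$-symbols. The axial position of \cite{LR} means that two columns are equal, while the central position and the position of \cite{CF} mean that two rows are equal. So these three results are equivalent to one another. Theorem \ref{prod} is a product formula that contains them and allows the two rows or columns to differ slightly. Our main result, Theorem \ref{main}, is the converse: among families with at least three parameters, there are no other product formulas. The family of \cite{LR} has three parameters besides the sizes of the shamrock, and a rule that places the hole in a general hexagon has at least three.

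We obtain the symmetry by cutting the region along a lattice line. Byun \cite{Byun} used this cut to explain Rosengren's observation that the hole can be reflected in the center; in our terms, that reflection exchanges the last two rows. The use of the Heine and Christoffel formulas for this problem goes back to Rosengren \cite{Ros}. For the converse, we expand the tiling number as the core grows. The expansion is a sum over an integer and a pair of partitions, similar in shape to the series for Painlev\'e tau functions in \cite{GIL}, although we use no result from that theory. Its coefficients contain ratios of factorials, and a product formula forces these ratios to be rational functions.

Section \ref{Statement} states the results, Section \ref{Prelim} collects the tools, and Section \ref{Proofs} contains the proofs.

\section{Precise statement of main results}\label{Statement}

We write $\N=\{0,1,2,\dots\}$, $(z)_k=z(z+1)\cdots(z+k-1)$ and $\Hf(n)=0!\,1!\cdots(n-1)!$, with $\Hf(0)=1$. A \emph{square} is a matrix
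\[
R=\begin{pmatrix}a_1&a_2&a_3\\ p_1&p_2&p_3\\ r_1&r_2&r_3\end{pmatrix}
\]
with entries in $\N$ whose rows and columns all have the same sum $J$. We denote its rows by $\mathbf a,\mathbf p,\mathbf r$.

Let $m\in\N$ and $\ell=(\ell_1,\ell_2,\ell_3)\in\N^3$. We use coordinates $(u_1,u_2,u_3)$ with $u_1+u_2+u_3=m$, in which the lattice points are the integer points and $u_1$ is the height. The core is the up-pointing triangle $u_1,u_2,u_3\ge0$. For $\{i,j,k\}=\{1,2,3\}$, the $i$-th lobe is the triangle $u_i\le m+\ell_i$, $u_j\le0$, $u_k\le 0$. We remove this shamrock from the hexagon
\[
-(p_i+\ell_j+\ell_k)\le u_i\le m+\ell_i+r_i\qquad(i=1,2,3),
\]
and denote by $\M(R;m,\ell)$ the number of lozenge tilings of the remaining region.

The two sides of the hexagon on which $u_i$ is constant have lengths $a_i+m$ and $a_i+\ell_1+\ell_2+\ell_3$, and the $i$-th lobe is $r_i$ lattice spacings from the latter. Every tileable hexagon with a shamrock hole is of this form \cite[Section 2]{CLR}. The regions of \cite{LR} are, up to rotation, those in which the last two columns of $R$ are equal and $\ell_2=\ell_3$. For a triangular hole we write $\M(R;m)=\M(R;m,(0,0,0))$.

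We first quote the result that removes the lobes.

\begin{thm}[Ciucu, Lai and Rohatgi \cite{CLR}]\label{clr}
With $\mu=m+\ell_1+\ell_2+\ell_3$,
\[
\frac{\M(R;m,\ell)}{\M(R;\mu)}=\prod_{i=1}^3\frac{\Hf(m)\Hf(\ell_i)}{\Hf(m+\ell_i)}\cdot
\frac{\Hf(r_i+\ell_i)\Hf(p_i+\mu-\ell_i)}{\Hf(r_i+\ell_i+m)\Hf(p_i+\mu-\ell_i-m)}\cdot
\frac{\Hf(r_i+\mu)\Hf(p_i)}{\Hf(r_i)\Hf(p_i+\mu)}.
\]
\end{thm}

This is \cite[Theorem 1]{CLR} for bowties of types $(\ell_1,m)$, $(\ell_2,0)$, $(\ell_3,0)$, with all outer lobes squeezed in. The squeezed holes sit in the corners of a triangle of side $\mu$. The hexagon between them is tiled separately, and its tiling number cancels the weight that \cite{CLR} assigns to the squeezed triad.

By a \emph{symmetry} of a square we mean one of the $72$ maps generated by row permutations, column permutations and transposition.

\begin{thm}\label{sym}
For each $m\in\N$, the number
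\[
\tau(R;m)=\M(R;m)\prod_{i=1}^3\frac{\Hf(m+r_i)\Hf(m+J-a_i)}{\Hf(r_i)\Hf(a_i)}
\]
is invariant under all symmetries of $R$.
\end{thm}

Let $\mathcal D$ be the set of integer vectors with sum $0$ and squared length at most $6$. Its $13$ elements are $(0,0,0)$ and the permutations of $(1,-1,0)$ and $\pm(2,-1,-1)$. Call $R$ \emph{good} if it has a zero entry, or has two rows or two columns whose difference lies in $\mathcal D$. After a symmetry, a good square either has $a_1=0$, or has positive entries and the form
\begin{equation}\label{normal}
R=\begin{pmatrix}n&*&*\\ *&p&p-\varepsilon\\ *&r&r-\eta\end{pmatrix},\qquad(\varepsilon,\eta)\in\{(0,0),(1,0),(1,1)\}.
\end{equation}
Throughout, $\gamma=(m+1)/2$. For $\omega\in\{0,1\}$ define
\begin{align*}
K(R;m)&=\frac{\Hf(m)\Hf(m+J-p_1)\Hf(m+J-r_1)\Hf(r_2)\Hf(r_3)}{\Hf(p_1)\Hf(m+r_1)\Hf(m+r_2)\Hf(m+r_3)},\\
\Phi^\omega_k(p,r)&=\prod_{i=0}^{k-1}\frac{i!\,\Gamma(\gamma+\omega+i)\,\Gamma(\gamma+p+r-\omega-k-i)}{\Gamma(p-i)\Gamma(r-i)\Gamma(m+p+r-i)\Gamma(\gamma+p-\omega-i)\Gamma(\gamma+r-\omega-i)},\\
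E_n(p,r)&=\frac{(p-k)_k\,(m+p+r-k)_k\,(\gamma+p-k')_{k'}}{(\gamma+p+r-n)_k},\qquad k=\lfloor n/2\rfloor,\ k'=\lceil n/2\rceil .
\end{align*}

\begin{thm}\label{prod}
If $a_1=0$, then $\M(R;m)=K(R;m)$. If $R$ has positive entries and the form \eqref{normal}, then, with $k=\lfloor n/2\rfloor$ and $k'=\lceil n/2\rceil$,
\[
\M(R;m)=K(R;m)\,\Phi^0_{k'}(p,r)\,\Phi^1_k(p,r)\,E_n(p,r)^{\varepsilon}
\left(\frac{\kappa\,E_n(r,p)}{(m+p+r-1)(\gamma+p+r-n-1)}\right)^{\eta},
\]
where
\[
\kappa=\begin{cases}(m+p+r-n-1)(\gamma+p+r-k-1)&\text{if $n$ is even,}\\ (p+r-n-1)(m+p+r-k-1)&\text{if $n$ is odd.}\end{cases}
\]
\end{thm}

Together, Theorems \ref{clr}--\ref{prod} give a product formula for every good square and every shamrock. The case $\varepsilon=\eta=0$ replaces the eight formulas in the main theorem of \cite{LR} by one. The case $(\varepsilon,\eta)=(1,0)$ contains the half-unit displacements in \cite{CEKZ,CK,BCL}. The case $(1,1)$ appears to be new, except that Rosengren's determinant covers it when the two nearly equal lines are $\mathbf p$ and $\mathbf r$.

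To state the converse we must say what a product formula is. A \emph{$d$-parameter family} is an injective affine map $t\mapsto R(t)$ from $\N^d$ to the set of squares, where $d\ge1$. Let $G$ be the Barnes function, so that $G(z+1)=\Gamma(z)G(z)$ and $\Hf(n)=G(n+1)$. Fix $\ell$. We say that the family \emph{has a product formula} if there is $N\geq1$ such that, on each congruence class of $(m,t)$ modulo $N$,
\begin{equation}\label{pf}
\M(R(t);m,\ell)=\exp\big(c_0(t)+c_1(t)m+c_2(t)m^2\big)\prod_{j}G\big(\lambda_jm+L_j(t)\big)^{e_j}
\end{equation}
for every $t$ and all sufficiently large $m$. Here the product is finite, the $\lambda_j$ are positive rationals, the $e_j$ are integers, the $L_j$ are affine functions with rational coefficients, and $c_0,c_1,c_2$ are arbitrary functions. All these data may depend on the class. This allows any quotient of hyperfactorials, gamma values, Pochhammer symbols and linear factors with affine arguments, including arguments with floors and ceilings.

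\begin{thm}\label{main}
Fix any lobe sizes $\ell$.
\begin{enumerate}
\item[(a)] If a family has a product formula, then either some entry of $R(t)$ is identically zero, or two rows or two columns of $R(t)$ have a constant difference.
\item[(b)] A family with $d\ge3$ parameters has a product formula if and only if $R(t)$ is good for every $t$.
\item[(c)] Statement (b) is false for $d=2$.
\end{enumerate}
\end{thm}

If $a_1,a_2,a_3$ vary independently, then no $a_i$ vanishes identically and no two columns have a constant difference. This gives the answer to the question of Lai and Rohatgi for general hexagons.

\begin{cor}
Suppose that $a_1(t),a_2(t),a_3(t)$ have linearly independent linear parts. Then the family has a product formula if and only if some $p_i$ or $r_i$ is identically zero, or one of $\mathbf p-\mathbf r$, $\mathbf r-\mathbf a$, $\mathbf p-\mathbf a$ is a constant vector in $\mathcal D$.
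\end{cor}

Thus, away from the boundary, the good positions cluster around three points: the center, the position of Ciucu and Fischer, and its reflection in the center.

In our definition the size of the core varies independently of $t$. We make no claim about families in which $m$ is fixed or is tied to $R$. For $d\le2$ we prove the necessary condition (a), but not a full classification.

\section{Preliminaries}\label{Prelim}

Write $\Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i)$. The first lemma is the lattice path form of the formula for a dented trapezoid \cite[Proposition 2.1]{CLP}.

\begin{lem}\label{paths}
The number of families of $n$ non-intersecting paths on $\Z$ that start at $0,1,\dots,n-1$, make $T$ steps equal to $0$ or $1$, and end at $0\le\xi_1<\dots<\xi_n\le T+n-1$ is
\[
\frac{\Hf(T+n)}{\Hf(T)}\,\frac{\Delta(\xi)}{\prod_i\xi_i!\,(T+n-1-\xi_i)!}.
\]
\end{lem}

For a finitely supported function $w$ on $\mathbb R$, put
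\[
Z_n[w]=\sum_{X_1<\dots<X_n}\Delta(X)^2\prod_i w(X_i)=\det\Big(\sum_XX^{i+j}w(X)\Big)_{0\le i,j<n}.
\]

\begin{lem}[Heine and Christoffel {\cite[Chapter II]{Sz}}]\label{heine}
Let $w\ge0$, and let $\pi_j$ be its monic orthogonal polynomials. If the support of $w$ has more than $n$ points, then $Z_n[(z-X)w]=Z_n[w]\,\pi_n(z)$. If it has more than $n+1$ points, then
\[
Z_n[(z-X)(z'-X)w]=Z_n[w]\,\frac{\pi_{n+1}(z)\pi_n(z')-\pi_n(z)\pi_{n+1}(z')}{z-z'}.
\]
\end{lem}

We also need Dougall's terminating ${}_5F_4$ sum \cite[Chapter IV]{Bailey},
\begin{multline}\label{dougall}
\sum_{k\ge0}\frac{a+2k}{a}\,\frac{(a)_k(b)_k(c)_k(d)_k}{k!\,(1+a-b)_k(1+a-c)_k(1+a-d)_k}\\
=\frac{\Gamma(1+a-b)\Gamma(1+a-c)\Gamma(1+a-d)\Gamma(1+a-b-c-d)}{\Gamma(1+a)\Gamma(1+a-b-c)\Gamma(1+a-b-d)\Gamma(1+a-c-d)}\qquad(-b\in\N),
\end{multline}
and the Hankel determinant of the beta distribution, which is a case of Selberg's integral:
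\begin{equation}\label{hankel}
\det\left(\frac{\Gamma(\alpha+i+j)}{\Gamma(\beta+i+j)}\right)_{0\le i,j<k}=\prod_{i=0}^{k-1}\frac{i!\,\Gamma(\alpha+i)\Gamma(\beta-\alpha+i)}{\Gamma(\beta-\alpha)\Gamma(\beta+k-1+i)}\qquad(\beta>\alpha>0).
\end{equation}

The last lemma is the arithmetic input.

\begin{lem}\label{fact}
Let $x_i,y_i:\N^d\to\N$ $(i=1,2,3)$ be affine, and put $\sigma(t)=\prod_ix_i(t)!/y_i(t)!$. Suppose that $\sum_j\theta_j(t)\sigma(t)^j=0$ on $\N^d$, where the $\theta_j\in\Q[t]$ are not all zero. Then, after permuting the $y_i$, each $x_i-y_i$ is constant.
\end{lem}

\begin{proof}
Choose a positive integer vector $v$ at which some $\theta_j$ is nonzero and at which distinct linear parts of the six functions take distinct values. Restrict to $t=uv$ and let $u\to\infty$. By the rational root theorem, the reduced numerator and denominator of $\sigma(uv)$ are bounded by a power of $u$. This remains true after we cancel pairs $x_i!/y_j!$ with equal slopes in $u$.

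Suppose that some factorials remain. The largest remaining slope $\alpha$ occurs on only one side of the fraction. Let $\beta<\alpha$ be the largest slope on the other side. Every prime between $\beta u+O(1)$ and $\alpha u-O(1)$ divides one side and not the other. By the prime number theorem, the product of these primes grows exponentially in $u$, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{Proofs}

Given $R$ and $m$, define a weight on the points $\pm(\gamma+k)$, $k\in\N$, by
\begin{align*}
w(-\gamma-k)&=\frac{(m+k)!}{k!\,(p_2-1-k)!\,(r_3-1-k)!\,(m+p_3+k)!\,(m+r_2+k)!},\\
w(\gamma+k)&=\frac{(m+k)!}{k!\,(p_3-1-k)!\,(r_2-1-k)!\,(m+p_2+k)!\,(m+r_3+k)!},
\end{align*}
where $1/j!=0$ for $j<0$. Put $S(R;m)=Z_{a_1}[w]$.

\begin{lem}\label{sum}
We have $\M(R;m)=K(R;m)\,S(R;m)$.
\end{lem}

\begin{proof}
Follow the lozenges downward across horizontal edges. A tiling becomes a family of non-intersecting paths. Of these, $a_1$ start on the top side and $m$ start on the base of the hole, and all end on the bottom side. Both $u_2$ and $u_3$ weakly increase along a path. Hence paths with these endpoints stay in the hexagon, and a path from the top avoids the hole exactly when it misses the base of the hole.

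Record the points $X_1<\dots<X_{a_1}$ where the paths from the top cross the line $u_1=0$, measured from the midpoint of the base. Each has the form $\pm(\gamma+k)$.

Above the line, apply Lemma \ref{paths} to $a_1$ paths with $m+r_1$ steps. Since $a_1+r_1=p_2+p_3$, the point $-\gamma-k$ contributes the factorials $(p_2-1-k)!\,(m+p_3+k)!$.

Below the line, apply it to the $a_1+m$ reversed paths with $p_1$ steps. Since $a_1+p_1=r_2+r_3$, the point $-\gamma-k$ contributes $(r_3-1-k)!\,(m+r_2+k)!$. Its distances to the $m$ sites on the base multiply to $(m+k)!/k!$. Those $m$ sites themselves contribute
\[
\frac{\Hf(m)\Hf(r_2)\Hf(r_3)}{\Hf(m+r_2)\Hf(m+r_3)}.
\]
For the points $\gamma+k$, the indices $2$ and $3$ are exchanged. Multiplying the two counts and summing over $X$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
A column permutation rotates or reflects the region, so it preserves $\tau$. By Lemma \ref{sum},
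\[
\tau(R;m)=\Hf(m)\,S(R;m)\prod_{e\in(a_1,a_2,a_3,p_1,r_1)}\frac{\Hf(m+J-e)}{\Hf(e)}.
\]
Transposition permutes the five entries in this product. It fixes $a_1,p_2,r_3$ and exchanges $p_3$ with $r_2$, so it preserves $w$ and $S$. Column permutations and transposition generate all the symmetries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
If $a_1=0$, then $S=1$. Now let $R$ be as in \eqref{normal}. Since $r_1$ and $p_1$ are positive,
\begin{equation}\label{room}
n<2p-\varepsilon,\qquad n<2r-\eta .
\end{equation}
Define the even weight
\[
w_{p,r}(\pm(\gamma+k))=\frac{(m+k)!}{k!\,(p-1-k)!\,(r-1-k)!\,(m+p+k)!\,(m+r+k)!}.
\]
Its support has $2\min(p,r)$ points. With $P=\gamma+p-1$ and $Q=\gamma+r-1$, we have
\begin{equation}\label{mod}
w=(P-X)^\varepsilon(Q+X)^\eta\,w_{p,r},\qquad (P^2-X^2)\,w_{p,r}=w_{p-1,r}.
\end{equation}
Taking $(a,b,c,d)=(m+1,1-p,1-r,\gamma+\omega)$ in \eqref{dougall} gives
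\begin{equation}\label{moment}
\sum_XX^{2\omega}w_{p,r}(X)=\frac{\Gamma(\gamma+\omega)\,\Gamma(\gamma+p+r-1-\omega)}{\Gamma(p)\Gamma(r)\Gamma(m+p+r)\Gamma(\gamma+p-\omega)\Gamma(\gamma+r-\omega)}.
\end{equation}
By \eqref{mod}, $w_{p-i,r-j}$ is $w_{p,r}$ times two polynomials in $X^2$, of degrees $i$ and $j$ and with leading coefficients $(-1)^i$ and $(-1)^j$. Row and column operations therefore give, for $k\le\min(p,r)$,
\[
\det\Big(\sum_XX^{2\omega+2i+2j}w_{p,r}\Big)_{0\le i,j<k}=\det\Big(\sum_XX^{2\omega}w_{p-i,r-j}\Big)_{0\le i,j<k}=\Phi_k^\omega(p,r).
\]
For the last equality, insert \eqref{moment} and remove the factors that depend only on $i$ or only on $j$. Then reverse the rows and columns, and apply \eqref{hankel} with $\alpha=\gamma+p+r+1-\omega-2k$ and $\beta-\alpha=\gamma+\omega$.

The odd moments of $w_{p,r}$ vanish, so
\[
Z_n[w_{p,r}]=\Phi^0_{\lceil n/2\rceil}(p,r)\,\Phi^1_{\lfloor n/2\rfloor}(p,r).
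\]
This proves the case $(\varepsilon,\eta)=(0,0)$.

Let $\pi_n$ be the monic orthogonal polynomials of $w_{p,r}$, and write $n=2k+\omega$. Then $\pi_n(X)$ is $X^\omega$ times the $k$-th monic orthogonal polynomial in the variable $X^2$ for the weight $X^{2\omega}w_{p,r}$. Heine's formula in that variable and \eqref{mod} give
\[
\pi_n(P)=P^\omega\,\frac{\Phi_k^\omega(p-1,r)}{\Phi_k^\omega(p,r)}=E_n(p,r),\qquad\text{and likewise}\qquad \pi_n(Q)=E_n(r,p).
\]
This requires $k<\min(p,r)$, which holds by \eqref{room}. The case $(1,0)$ now follows from Lemma \ref{heine}.

In the case $(1,1)$, \eqref{room} allows the same evaluation of $\pi_{n+1}$. Lemma \ref{heine} with $(z,z')=(P,-Q)$ gives
\[
S=Z_n[w_{p,r}]\,\frac{E_n(p,r)E_n(r,p)}{m+p+r-1}\left(\frac{E_{n+1}(p,r)}{E_n(p,r)}+\frac{E_{n+1}(r,p)}{E_n(r,p)}\right).
\]
From the definition of $E_n$,
\[
(\gamma+p+r-n-1)\frac{E_{n+1}(p,r)}{E_n(p,r)}=\begin{cases}(\gamma+p-k-1)(\gamma+p+r-k-1)&\text{if }n=2k,\\ (p-k-1)(m+p+r-k-1)&\text{if }n=2k+1.\end{cases}
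\]
Adding the same expression with $p$ and $r$ exchanged gives $\kappa$.
\end{proof}

We now prepare the proof of Theorem \ref{main}. Every square can be written as
\[
R(x,y)=\begin{pmatrix}x_1+y_1&x_2+y_2&x_3+y_3\\ x_3+y_2&x_1+y_3&x_2+y_1\\ x_2+y_3&x_3+y_1&x_1+y_2\end{pmatrix},\qquad x,y\in\Z^3.
\]
The pair is unique up to the \emph{shifts} $(x,y)\mapsto(x+h,y-h)$, where the integer $h$ is added to or subtracted from every coordinate. Exchanging $x_2$ and $x_3$ transposes the square. Rotating the indices of $x$ and $y$ together rotates the columns. Exchanging $x$ and $y$ exchanges the last two rows. Consequently every permutation of the $x_i$, or of the $y_i$, is a symmetry. With $\delta=x-y$, we have
\begin{equation}\label{diff}
\mathbf p-\mathbf r=(\delta_3-\delta_2,\ \delta_1-\delta_3,\ \delta_2-\delta_1).
\end{equation}
Put $s=\delta_1+\delta_2+\delta_3$. Let $C(x,y)=\prod_i\Hf(x_i)\Hf(y_i)$ if $x,y\in\N^3$, and $C(x,y)=0$ otherwise.

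\begin{lem}\label{expand}
The number $\M(R;m)$ is a rational function of $m$. There are polynomials $D,b_1,b_2,\ldots\in\Q[x,y]$ such that, with $B(x,y;m)=1+\sum_{k\ge1}b_k(x,y)m^{-k}$, its expansion at $m=\infty$ is
\begin{equation}\label{exp}
\M(R(x,y);m)=\frac{m^{D(x,y)}}{\Hf(p_1)\Hf(p_2)\Hf(p_3)}\sum_{h\in\Z}C(x+h,y-h)\,m^{-3h^2-sh}\,B(x+h,y-h;m).
\end{equation}
The $h$-th term comes from the terms of $S$ in which exactly $x_1+h$ of the $X_i$ are negative.
\end{lem}

\begin{proof}
Let $n=a_1$. Nonzero terms of $S$ with $x_1$ negative and $y_1$ positive points exist exactly when $0\le x_1\le\min(p_2,r_3)$ and $0\le y_1\le\min(p_3,r_2)$, that is, when $x,y\in\N^3$. Write the points of such a term as
\[
-(\gamma+x_1-i+\lambda_i)\quad(1\le i\le x_1),\qquad \gamma+y_1-j+\nu_j\quad(1\le j\le y_1).
\]
Here $\lambda$ is a partition with at most $x_1$ parts, each at most $\min(y_2,y_3)$, and $\nu$ is a partition with at most $y_1$ parts, each at most $\min(x_2,x_3)$.

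First take $\lambda=\nu=\varnothing$. Then
\[
\Delta(X)=\frac{\Hf(x_1)\Hf(y_1)\Hf(m)\Hf(m+n)}{\Hf(m+x_1)\Hf(m+y_1)}.
\]
Put $g_u=\Hf(m+u)/(\Hf(m)\,m!^u)=\prod_{i=1}^{u}(m+i)^{u-i}$. Multiplying $\Delta(X)^2$ by the weights and by $K$, we find that this term contributes
\begin{equation}\label{ground}
\frac{C(x,y)}{\Hf(p_1)\Hf(p_2)\Hf(p_3)}\cdot
\frac{g_n^2\,g_{p_2}\,g_{p_3}\,g_{J-p_1}\,g_{J-r_1}}{g_{r_1}\,g_{x_1}\,g_{y_1}\,g_{n+x_2}\,g_{n+x_3}\,g_{n+y_2}\,g_{n+y_3}}.
\end{equation}
The powers of $m!$ cancel because the subscripts on each side add up to $4n+J+r_1$.

The polynomial $g_u$ is monic of degree $\binom u2$. The power sums of its roots are polynomials in $u$, and hence so are the coefficients of $g_u/m^{\binom u2}$ in $1/m$. The degree $D(x,y)$ of \eqref{ground} equals $-\frac12\sum_i(x_i^2+y_i^2)$ plus a polynomial in the entries of $R$. Therefore
\[
D(x+h,y-h)=D(x,y)-3h^2-sh.
\]

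Next we divide a general term by \eqref{ground}. Add the cells of $\lambda$ and $\nu$ one at a time in the weights, and use the hook-content formula for the two Vandermonde products. The quotient is
\begin{equation}\label{quot}
W_\lambda(x,y)\,W_\nu(y,x)\prod_{\lambda_i>0,\ \nu_j>0}\left(\frac{z_{ij}(z_{ij}+\lambda_i+\nu_j)}{(z_{ij}+\lambda_i)(z_{ij}+\nu_j)}\right)^2,\qquad z_{ij}=m+n+1-i-j,
\end{equation}
where
\[
W_\lambda(x,y)=\prod_{\square\in\lambda}\frac{(x_1+c)(y_2-c)(y_3-c)\,(m+n+c)^2}{\operatorname{hook}(\square)^2\,(m+x_1+c)(m+n+x_2+c)(m+n+x_3+c)}
\]
and $c$ is the content (column minus row) of the cell $\square$.

The first three factors in the numerator make $W_\lambda$ vanish when $\lambda$ violates the bounds above, and similarly for $\nu$. So we may sum \eqref{quot} over all pairs of partitions. For fixed $\lambda$ and $\nu$, it is $m^{-|\lambda|-|\nu|}$ times a power series in $1/m$ with coefficients in $\Q[x,y]$. Thus each coefficient of the sum is a polynomial in $x$ and $y$. Summing over the number of negative points gives \eqref{exp}.
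\end{proof}

For a family $R(t)$, write $\M_t(m)=\M(R(t);m)$. Dividing this rational function by its leading term gives a series
\[
F(t;m)=1+\sum_{k\ge1}q_k(t)m^{-k}.
\]

\begin{lem}\label{conseq}
Suppose that \eqref{pf} holds with $\ell=(0,0,0)$ for all $t\in\N^d$ and all large $m$ in one congruence class. Then there are $N\ge1$, finitely many rational affine functions $L'_j$, and integers $e'_j$ such that
\begin{equation}\label{second}
\frac{\M_t(m+N)\M_t(m-N)}{\M_t(m)^2}=\prod_j\left(1+\frac{L'_j(t)}m\right)^{e'_j}.
\end{equation}
Moreover, every $q_k$ is a polynomial in $t$ with rational coefficients.
\end{lem}

\begin{proof}
Take $N$ divisible by the modulus and such that all $\lambda_jN$ are integers. Since
\[
\frac{G(z+k)G(z-k)}{G(z)^2}=\prod_{i=0}^{k-1}(z-k+i)_k,
\]
the left side of \eqref{second} agrees, for infinitely many $m$, with $\prod_j(m+L_j'(t))^{e'_j}$ times a factor independent of $m$. Both expressions are rational in $m$, and the first tends to $1$. This proves \eqref{second}.

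Now write $\log F=\sum_k f_k(t)m^{-k}$, and take logarithms in \eqref{second}. On the right, all coefficients are polynomials in $t$. On the left, the coefficient of $m^{-2}$ is $-N^2\deg\M_t$. The coefficient of $m^{-k-2}$ is $k(k+1)N^2f_k$ plus a fixed linear combination of $\deg \M_t,f_1,\dots,f_{k-1}$. By induction the $f_k$, and hence the $q_k$, are polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{clr}, having a product formula does not depend on $\ell$, so we take $\ell=(0,0,0)$. By Theorem \ref{sym}, it is also unaffected by applying a symmetry to the family.

If every $R(t)$ is good, then $\N^d$ is covered by finitely many affine subspaces, one for each way of being good. One of them contains $\N^d$, and Theorem \ref{prod} gives a product formula.

Conversely, assume that the family has a product formula and that no entry is identically zero. We must prove (a) and, when $d\ge3$, that the constant difference lies in $\mathcal D$. These conclusions are affine identities in $t$. So we may pass to a \emph{subfamily}, by composing with an injective affine map $\N^d\to\N^d$.

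\medskip\noindent\emph{Step 1: normalization.}
Write $R(t)=R(x(t),y(t))$ with integer affine functions $x,y$. Replacing $t$ by $6Nt$, we may assume that Lemma \ref{conseq} applies and that the linear part of $s$ is divisible by $6$. A shift by $h$ adds $6h$ to $s$. Hence, after an affine shift $h(t)$, the function $s$ is constant and $|s|\le3$.

Any finite set of affine functions has constant signs ($+$, $0$ or $-$) on a subfamily. Indeed, take a generic positive integer vector $v$ and a large integer $T$, and use $Tv+\sum_it_i(Tv+\mathbf e_i)$, where the $\mathbf e_i$ are the unit vectors. We apply this to the entries of $R$, the six coordinates and their differences. In particular, all entries are now positive.

If $x,y\in\N^3$, we exchange $x$ and $y$ if necessary so that $s\le0$. Otherwise we may assume that $y_1=\min_jy_j<0$, and we shift by $h=y_1$. Then $y_1\equiv0$, all coordinates are nonnegative, and $s\le-3$. After permuting the $y_j$, we therefore have $x,y\in\N^3$ and one of the following cases:
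\begin{enumerate}
\item[(I)] $s$ is constant and belongs to $\{0,-1,-2\}$;
\item[(II)] $s\equiv-3$ and all $y_j\ge1$;
\item[(III)] $s\le-3$ and $y_1\equiv0$.
\end{enumerate}

\medskip\noindent\emph{Step 2: an equation for a ratio of factorials.}
Put $\sigma=\prod_ix_i!/y_i!$ and $\rho_h=C(x+h,y-h)/C(x,y)$. Then
\[
\rho_1=y_1y_2y_3\,\sigma,\qquad \rho_{-1}=x_1x_2x_3\,\sigma^{-1}.
\]
Write $B_h=B(x+h,y-h;m)$. Its coefficients are polynomials in $t$, and so are those of $F$, by Lemma \ref{conseq}. We show that $\sigma$ satisfies the hypothesis of Lemma \ref{fact}.

In case (I), \eqref{exp} gives
\[
F=B_0+\rho_1m^{-3-s}B_1+\rho_{-1}m^{-3+s}B_{-1}+O(m^{-8}).
\]
If $s<0$, the coefficients of $m^{-3-s}$ and $m^{-3+s}$ show in turn that $\rho_1$ and $\rho_{-1}$ are polynomials. If $s=0$, then $\rho_1+\rho_{-1}$ is a polynomial. In either case
\[
y_1y_2y_3\,\sigma^2-(\rho_1+\rho_{-1})\,\sigma+x_1x_2x_3=0
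\]
has polynomial coefficients. It is nontrivial because every $x_i+y_j$ is positive.

In case (III), all $x_i\ge1$, and
\[
F=B_0+\rho_{-1}m^{-3+s}+O(m^{-4+s}).
\]
Suppose that $s$ is not constant. For each $k$, the polynomials $q_k$ and $b_k(x,y)$ agree on the Zariski dense set where $3-s>k$, so they are equal. Then $F=B_0$ for every $t$, which contradicts $\rho_{-1}>0$. Hence $s$ is constant and $\rho_{-1}$ is a polynomial, as required.

In case (II), put $\rho=\rho_1$, $A=\prod_ix_iy_i$ and $A'=\prod_i(x_i+1)(y_i-1)$. Then $\rho_{-1}=A/\rho$ and $\rho_2=A'\rho^2$, and \eqref{exp} gives
\[
(1+\rho)F=B_0+\rho B_1+(A/\rho+A'\rho^2)\,m^{-6}+O(m^{-7}).
\]
Comparing the coefficients of $m^{-6}$, we obtain
\begin{equation}\label{cubic}
A'\rho^3+\theta_2\rho^2+\theta_1\rho+A=0,\qquad\theta_1,\theta_2\in\Q[t].
\end{equation}
This is nontrivial unless $A\equiv A'\equiv0$.

In that event we may assume that $x_1\equiv0$ and $y_1\equiv1$, so that $(1+\rho)F=B_0+\rho B_1$ exactly. If some coefficient of $B_0$ differs from that of $B_1$ as a polynomial in $t$, it gives a nontrivial linear equation for $\rho$. Otherwise, the ratio of $\sum_kw(-\gamma-k)$ to $\sum_kw(\gamma+k)$ equals $\rho$ for all $m$. Now
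\[
\frac{(m+1)!^2}{m!}\sum_kw(-\gamma-k)=\sum_k\frac{(m+1)_k}{k!\,(p_2-1-k)!\,(r_3-1-k)!\,(m+2)_{p_3-1+k}\,(m+2)_{r_2-1+k}}.
\]
At $m=-1$ this rational function equals $1/\big((p_2-1)!\,(p_3-1)!\,(r_2-1)!\,(r_3-1)!\big)$. The one obtained from $\sum_k w(\gamma+k)$ has the same value there. Hence $\rho\equiv1$, which is again a nontrivial equation.

By Lemma \ref{fact}, we may permute the $y_j$ so that $\delta=x-y$ is constant. By \eqref{diff}, this proves (a).

\medskip\noindent\emph{Step 3: reduction to three values of $\delta$.}
Let $d\ge3$. Since $R(t)$ is now an affine function of $y(t)$, we have $d=3$, and $y_1,y_2,y_3$ are affine coordinates on the family. In particular case (III) does not occur, and $\sigma$ is a rational function of $y$.

In case (I), $\rho_1+\rho_{-1}$ and $\rho_1\rho_{-1}$ are polynomials. So the rational functions
\[
\rho_1=\prod_i\frac{(y_i+\delta_i)!}{(y_i-1)!},\qquad\rho_{-1}=\prod_i\frac{y_i!}{(y_i+\delta_i-1)!}
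\]
are integral over $\Q[y]$, and hence are polynomials. Thus $\delta\in\{-1,0,1\}^3$. The vector \eqref{diff} then lies in $\mathcal D$ unless $\delta$ is a permutation of $\pm(-1,-1,1)$.

In case (II), put $\delta_i'=\delta_i+1$, so that $\sum_i\delta_i'=0$. Write $\rho=U/V$ in lowest terms in $\Q[y]$. The degrees of $U$ and $V$ in $y_i$ are $\max(\delta'_i,0)$ and $\max(-\delta'_i,0)$. By \eqref{cubic}, $U$ divides $A$ and $V$ divides $A'$, so $|\delta'_i|\le2$. The vector \eqref{diff} then lies in $\mathcal D$ unless $\delta'$ is a permutation of $\pm(2,-1,-1)$ or $(0,-2,2)$.

We may permute the coordinates of $\delta$, change its sign by exchanging $x$ and $y$, and add $(2,2,2)$ to it by a shift. It therefore remains to exclude
\[
\delta=(-1,-1,1),\qquad\delta=(-1,-4,-4),\qquad\delta=(-1,-3,1).
\]
After a translation of $t$, we still have $x,y\in\N^3$.

\medskip\noindent\emph{Step 4: specialization.}
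Let $x^*,y^*\in\N^3$ be any pair with $x^*-y^*=\delta$. We claim that all zeros of $\M(R(x^*,y^*);m)$ are rational.

Choose $t^*\in\Q^3$ with $y(t^*)=y^*$. For $h>0$,
\[
\rho_h=\prod_{i=1}^3\prod_{j=0}^{h-1}\frac{\Gamma(x_i+j+1)}{\Gamma(y_i-j)},
\]
and the same formula with $x$ and $y$ exchanged gives $\rho_{-h}$. As $x-y$ is a constant integer vector, these are rational functions of $y$. At every point with $x,y\in\N^3$ they are regular and equal $C(x\pm h,y\mp h)/C(x,y)$, including when this value is zero.

So the Laurent series $\widetilde F(m)=\sum_h\rho_hm^{-3h^2-sh}B_h$ has coefficients that are rational in $t$ and regular at $t^*$. By \eqref{exp} and \eqref{second},
\[
\left(1-\frac{N^2}{m^2}\right)^{D(x,y)}\widetilde F(m+N)\,\widetilde F(m-N)=\widetilde F(m)^2\prod_j\left(1+\frac{L_j'(t)}{m}\right)^{e'_j}
\]
for all $t\in\N^3$. Comparing coefficients, we see that this identity holds at $t^*$ too. By \eqref{exp} again, \eqref{second} holds for the square $R(x^*,y^*)$, with rational numbers $L_j'(t^*)$.

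By \eqref{ground} and \eqref{quot}, all poles of $\M(R(x^*,y^*);m)$ are integers. If it had a zero outside $\Q$, take such a zero $\zeta$ with largest real part. Then $\zeta+N$ would be a zero of the left side of \eqref{second} but not of the right side. This proves the claim.

For the three values of $\delta$, take
\[
(x^*;y^*)=(0,0,2;1,1,1),\qquad(0,0,0;1,4,4),\qquad(0,0,4;1,3,3).
\]
The corresponding squares are
\[
R_1=\begin{pmatrix}1&1&3\\3&1&1\\1&3&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}1&4&4\\4&4&1\\4&1&4\end{pmatrix},\qquad
R_3=\begin{pmatrix}1&3&7\\7&3&1\\3&5&3\end{pmatrix}.
\]
Each has $a_1=1$, so $S=\sum_Xw(X)$, a sum of two, five and four terms respectively. Adding them gives
\begin{align*}
S(R_1;m)&=\frac{m!}{2\,(m+1)!\,(m+3)!}\,(m^2+5m+8),\\
S(R_2;m)&=\frac{m!}{36\,(m+4)!^2}\,(m+2)(m+4)(m+5)(m+7)(m^2+9m+9),\\
S(R_3;m)&=\frac{m!}{24\,(m+3)!\,(m+7)!}\,(m+2)(m+9)(7m^2+77m+160).
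\end{align*}
In each case, $K$ times the factorial prefactor is a rational function whose zeros and poles are integers. The three quadratics have discriminants $-7$, $45$ and $1449$, none of which is a square. This contradicts the claim and proves (b).

\medskip\noindent\emph{Step 5: two parameters.}
Let $a_1,a_2,a_3$ be odd and $\mathbf p-\mathbf r=(2,0,-2)$. Rosengren \cite[Section 2.3]{Ros}, proving a conjecture of \cite{CEKZ}, showed that $\M(R;m)$ is then an explicit product of the form \eqref{pf} times
\[
(a_1+a_2)(a_2+a_3)+2m(m+J).
\]
Take $\mathbf a=(u+2v,\,2u+v,\,2u-v)$, where $v=2t_1+1$ and $u=v+2t_2$. The displayed factor becomes $2(m+3u)(m+2u+2v)$, so this two-parameter family has a product formula. No entry vanishes identically. The only two parallel lines of $R(t)$ with a constant difference are $\mathbf p$ and $\mathbf r$, and $(2,0,-2)\notin\mathcal D$. Hence the general member of the family is not good, which proves (c).
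\end{proof}

\end{document}
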